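\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\aux}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Exact bounds for the two band model of FeSi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two band Hubbard model which Fu and Doniach proposed for FeSi has been studied by perturbation theory and by dynamical mean field theory. We prove that its exact Green's function obeys $\|\tau^x+2vG(i\omega_n)\|\le1$, where $v$ is the hybridization and $\tau^x$ exchanges the bands, for every interaction strength, dimension and temperature. It follows that the interband self energy is never negative on the imaginary axis, and that at zero temperature at most a fraction $E/v$ of any one-particle spectrum lies within $E$ of the Fermi level. Quasiparticles of weight $z$ therefore have a gap of at least $2zv$, and this coefficient is optimal. The same method shows that the static local moment vanishes as $T\to0$ for every $U$, and it bounds the conductivity in infinite dimensions.
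\end{abstract}

\maketitle

\section{Introduction}

FeSi is the standard example of a narrow gap semiconductor whose properties are not those of a rigid band structure~\cite{Tomczak}. Its susceptibility rises steeply with temperature~\cite{Jaccarino}, a magnetic moment appears on heating without any order at low temperature~\cite{Tajima}, and its optical gap fills in at temperatures well below the gap energy~\cite{Schlesinger}.

Fu and Doniach~\cite{FD} described this behavior by two Hubbard bands of opposite dispersion, mixed by a hybridization $v$. They used self consistent second order perturbation theory in dimension $D=\infty$. They found that $U$ reduces the gap $\Delta$ below its band value $\Delta_0=2v$, and fitted the reduction by
\begin{equation}
\Delta/\Delta_0=(1+0.4\,U^2/v)^{-1/2}.
\label{fit}
\end{equation}
Urasaki and Saso~\cite{Urasaki} repeated the calculation and found little renormalization of the gap. Dynamical mean field theory (DMFT) was later applied to insulators of this kind~\cite{Kunes}. For the same Hamiltonian, with a self energy diagonal in the band index, Sentef {\it et al.}~\cite{Sentef} obtained $\Delta\approx Z\Delta_0$, where $Z$ is the quasiparticle renormalization factor. They derived this at order $U^2$ and confirmed it numerically at moderate $U$. At large $U$ they found a Mott phase with no spin gap.

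Much less is known without approximation. For bipartite Hubbard models, spin reflection positivity fixes the ground state spin~\cite{Lieb89}, bounds the charge susceptibility~\cite{Kubo}, orders the spin and charge gaps~\cite{Tian}, and excludes superconductivity~\cite{Fauseweh}. Grover~\cite{Grover} has recently proved a charge gap on any graph for $U>2(1+\sqrt2)W$, where $W$ is the norm of the matrix of hopping magnitudes. In the units of Ref.~\onlinecite{FD} this requires $U\gtrsim9$ in three dimensions, and the threshold diverges with $D$. The value used for FeSi is $U=1$.

In this paper we derive inequalities for the self energy, the spectral function and the static moment which hold for all $U$, $D$ and $T$. In particular, the approximate relation $\Delta\approx Z\Delta_0$ is replaced by a sharp lower bound on the energy of a quasiparticle of given weight. The idea is to write the imaginary time correlation functions as expectation values in an auxiliary system of fermions, and then apply the Pauli principle to that system.

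\section{A Model Hamiltonian}

\subsection{Rationale}

Let $c_\alpha$ and $d_\alpha$ annihilate electrons in the two bands. Here $\alpha=(i,\sigma)$, and $i$ runs over $L$ cells. We study
\begin{align}
H&=H_1+H_2+v\sum_\alpha(c^\dagger_\alpha d_\alpha+d^\dagger_\alpha c_\alpha)
+U'\sum_i(n^c_i-1)(n^d_i-1),\label{H}\\
H_1&=\sum_{\alpha\alpha'}h_{\alpha\alpha'}c^\dagger_\alpha c_{\alpha'}
+U\sum_i(n^c_{i\uparrow}-\tfrac12)(n^c_{i\downarrow}-\tfrac12),\nonumber\\
H_2&=-\sum_{\alpha\alpha'}h_{\alpha\alpha'}d^\dagger_\alpha d_{\alpha'}
+U\sum_i(n^d_{i\uparrow}-\tfrac12)(n^d_{i\downarrow}-\tfrac12).\nonumber
\end{align}
The matrix $h$ is any Hermitian matrix, $U$ is any real number, $v>0$ and $U'\ge0$. Averages are taken with $e^{-\beta H}$, $\beta=1/T$, on the full Fock space. The system is then half filled on average.

The model of Fu and Doniach has $U'=0$ and $\epsilon_{\bf k}=-2t\sum_{j=1}^D\cos k_j$. For that case we use units with $2Dt^2=1/2$, so that the $D=\infty$ band has density of states $\rho_0(\epsilon)=e^{-\epsilon^2}/\sqrt\pi$.

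Opposite dispersions were originally chosen to give a direct gap. They also make the second band a mirror image of the first. Let $\theta$ be the antilinear map which preserves the order of products and acts as
\begin{equation}
\theta c_\alpha=i\,d^\dagger_\alpha,\qquad \theta c_\alpha^\dagger=-i\,d_\alpha .
\end{equation}
It preserves the anticommutation relations, and it takes the normalized trace of an operator to its complex conjugate. Since $\theta(c^\dagger_\alpha c_{\alpha'})=\delta_{\alpha\alpha'}-d^\dagger_{\alpha'}d_\alpha$, we have $\theta H_1=H_2+{\rm Tr}\,h$. Let $\phi$ run over all the operators $c_\alpha$ and $c^\dagger_\alpha$, and put $O_i=\sqrt{U'}(n^c_i-1)$. Up to a constant,
\begin{equation}
H=H_1+\theta H_1+iv\sum_\phi\phi\,\theta\phi-\sum_iO_i\,\theta O_i .
\label{RP}
\end{equation}

Hamiltonians of this form are reflection positive, a property used in the solution of the flux phase problem~\cite{Lieb94,Macris,Jaffe}. Reflection positivity is also known to give infrared bounds on spins and on fermion bilinears~\cite{FSS,DLS,Kubo,Koma}. The expansion leading to Eq.~(\ref{Z}) below is the standard one. The new step is to use it to bound the fermion propagator itself.

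The closest such bound we know is that of Vafa and Witten~\cite{Vafa}. They bound the quark propagator in a gauge theory by the inverse bare mass, separately in each background field. Their argument prevents the gap from falling below its bare value, so it cannot apply to a model in which $U$ reduces the gap.

\subsection{Exact Treatment: Reflection \& Auxiliary Fermions}

Let $x=(\phi,\tau)$, with $\int dx=\sum_\phi\int_0^\beta d\tau$, and similarly let $r=(i,\tau)$. We start from the time ordered correlation functions of band 1 alone, with Hamiltonian $H_1$ and its full interaction:
\begin{equation}
C_{nm}(x_1,\dots,x_n;r_1,\dots,r_m)=
\langle\TT\,\phi(x_1)\cdots\phi(x_n)\,O(r_1)\cdots O(r_m)\rangle_1 .
\end{equation}
They are antisymmetric in the $x$'s and vanish for odd $n$. By H\"older's inequality for traces, a time ordered thermal average is bounded by the product of the operator norms. Hence $|C_{nm}|\le U'^{\,m/2}$, and all series below converge absolutely. The averages of the mirrored operators in band 2 are $C^*_{nm}$.

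We expand $e^{-\beta H}$ in the last two terms of Eq.~(\ref{RP}). A product of $n$ hybridization vertices can be rearranged as
\begin{equation}
\prod_{j=1}^n\bigl[-iv\,\phi(x_j)\,\theta\phi(x_j)\bigr]
=s_n v^n\,\phi(x_1)\cdots\phi(x_n)\;\theta\phi(x_1)\cdots\theta\phi(x_n).
\label{sign}
\end{equation}
Here $s_n=(-i)^n(-1)^{n(n-1)/2}$, which is $1$ for even $n$ and $-i$ for odd $n$. In the decoupled system the average factorizes between the bands. The ratio of the coupled to the decoupled partition function is therefore
\begin{equation}
\frac{\mathcal Z}{\mathcal Z_0}=\sum_{n,m}\frac{v^n}{n!\,m!}\int d^nx\,d^mr\,|C_{nm}|^2=(F,F),
\qquad F_{nm}=\frac{v^{n/2}}{\sqrt{n!\,m!}}\,C_{nm}.
\label{Z}
\end{equation}

We regard $F$ as a vector in a fermion Fock space whose one-particle coordinate is $x$, {\it including the time}. The labels $r$ are spectators. The annihilation operators of this space are defined as usual by
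\begin{equation}
[f(x)F]_{nm}(x_1,\dots,x_n)=\sqrt{n+1}\,F_{n+1,m}(x,x_1,\dots,x_n).
\end{equation}
They obey $\{f(x),f^\dagger(y)\}=\delta(x,y)$ and $\{f(x),f(y)\}=0$. Applying $p$ of them gives
\begin{equation}
[f(x_p)\cdots f(x_1)F]_{nm}(X)=\frac{v^{(n+p)/2}}{\sqrt{n!\,m!}}\,C_{n+p,m}(x_1,\dots,x_p,X),
\label{fF}
\end{equation}
where $X$ stands for the remaining $n$ arguments.

Now insert $p$ operators of band 1 and $q$ mirrored operators into the expansion. Only terms with $p+n$ and $q+n$ both even survive. Moving the $q$ mirrored operators past the $n$ band 1 operators of Eq.~(\ref{sign}) gives a factor $(-1)^{qn}$. The total phase $s_n(-1)^{qn}$ is thus $\kappa=1$ for $p,q$ even and $\kappa=i$ for $p,q$ odd, independently of $n$. Comparing with Eq.~(\ref{fF}), we obtain for the fully coupled system
\begin{multline}
\langle\TT\,\phi(x_1)\cdots\phi(x_p)\,\theta\phi(y_1)\cdots\theta\phi(y_q)\rangle\\
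=\kappa\,v^{-(p+q)/2}\,\aux{f^\dagger(y_1)\cdots f^\dagger(y_q)\,f(x_p)\cdots f(x_1)},
\label{key}
\end{multline}
where $\aux{\,\cdot\,}=(F,\,\cdot\,F)/(F,F)$. This holds whenever the times are distinct. All of the dependence on $h$, $U$ and $U'$ is contained in the state $F$.

Consider first the Green's function. From here on $x=(\alpha,\tau)$, and we write $f=a$ when $\phi=c$ and $f=b$ when $\phi=c^\dagger$. Let $G_{jk}(x,y)=-\langle\TT\psi_j(x)\psi^\dagger_k(y)\rangle$, with $\psi_1=c$ and $\psi_2=d$. Using $d^\dagger=-i\theta c$ and $d=i\theta c^\dagger$, Eq.~(\ref{key}) gives
\begin{align}
-vG_{11}(x,y)&=\aux{b(y)a(x)},&
-vG_{12}(x,y)&=\aux{a^\dagger(y)a(x)},\nonumber\\
-vG_{21}(x,y)&=\aux{b^\dagger(x)b(y)},&
-vG_{22}(x,y)&=\aux{b^\dagger(x)a^\dagger(y)}.
\end{align}
The pair $\Psi=(a,b^\dagger)$ obeys canonical anticommutation relations. Its density matrix $R_{jk}(x,y)=\aux{\Psi^\dagger_k(y)\Psi_j(x)}$ is
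\begin{equation}
R=\begin{pmatrix}-vG_{12}&-vG_{11}\\ vG_{22}&1+vG_{21}\end{pmatrix}.
\label{R}
\end{equation}

Every normalized mode of $\Psi$ has an occupation between zero and one. So $R$ is Hermitian and $0\le R\le1$, as for the generalized density matrix of Hartree-Fock theory~\cite{BLS}. This gives $\|1-2R\|\le1$. In terms of Pauli matrices acting on the band index, Eq.~(\ref{R}) reads $1-2R=\tau^z(\tau^x+2vG)\tau^x$. Since $G$ is diagonal in the Matsubara frequency $\omega_n=(2n+1)\pi T$, we arrive at our main result,
\begin{equation}
\bigl\|\,\tau^x+2v\,G(i\omega_n)\,\bigr\|\le1 .
\label{main}
\end{equation}
The norm is the operator norm on the one-electron states of the lattice.

We will also need a bound on a two-particle function. Define
\begin{equation}
c_{\alpha n}=\beta^{-1/2}\!\int_0^\beta\! d\tau\,e^{i\omega_n\tau}c_\alpha(\tau),\qquad
\bar c_{\alpha n}=\beta^{-1/2}\!\int_0^\beta\! d\tau\,e^{-i\omega_n\tau}c^\dagger_\alpha(\tau),
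\end{equation}
and likewise for $d$. Let $a_{\alpha n}$ and $b_{\alpha n}$ be the corresponding transforms of $a$ and $b$. They are canonical fermion modes. For real $w_\alpha$ and finitely many real $\lambda_n$, put
\begin{equation}
Q=\sum_{\alpha n}w_\alpha\lambda_n(\bar c_{\alpha n}c_{\alpha n}+\bar d_{\alpha n}d_{\alpha n}),
\qquad B=\frac1v\sum_{\alpha n}w_\alpha\lambda_n\,a_{\alpha n}b_{\alpha n}.
\label{Q}
\end{equation}
Under time ordering $Q=Q_c-\theta Q_c$, where $Q_c$ is the band 1 part of $Q$. Equation~(\ref{key}) then gives
\begin{equation}
\langle\TT Q^2\rangle=\aux{B^2+B^{\dagger2}-2B^\dagger B}
=\aux{(B-B^\dagger)^2}+\aux{[B,B^\dagger]}.
\end{equation}
The first term on the right is not positive, because $B-B^\dagger$ is anti-Hermitian. For each pair of modes $[ab,b^\dagger a^\dagger]=1-a^\dagger a-b^\dagger b\le1$, and different pairs commute. Therefore
\begin{equation}
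\langle\TT Q^2\rangle\le\frac1{v^2}\sum_\alpha w_\alpha^2\sum_n\lambda_n^2 .
\label{two}
\end{equation}
The four-point function is bounded, so Eq.~(\ref{two}) extends by continuity to all square summable $\lambda_n$.

\section{Results}

We begin with the self energy, defined by $G^{-1}=i\omega_n-h\tau^z-v\tau^x-\Sigma$. Equation~(\ref{main}) is equivalent to $\tau^xG+G^\dagger\tau^x+2vG^\dagger G\le0$. We multiply this by $G^{\dagger-1}$ on the left and by $G^{-1}$ on the right. The noninteracting terms cancel, leaving
\begin{equation}
\tau^x\,\Sigma(i\omega_n)+\Sigma(i\omega_n)^\dagger\,\tau^x\ge0 .
\end{equation}
Thus Eq.~(\ref{main}) is an equality for free electrons, and interactions can move $\Sigma$ in only one direction.

On the hypercubic lattice this takes a simple form. Hermiticity of $R$ makes $G_{12}({\bf k},i\omega_n)$ real and gives $G_{22}=-G_{11}^*$. Time reversal and inversion give $G_{12}=G_{21}$. So there are real functions $\Omega$, $\xi$ and $M$ of ${\bf k}$ and $\omega_n$ such that
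\begin{equation}
G^{-1}({\bf k},i\omega_n)=i\Omega-\xi\tau^z-M\tau^x,\qquad M=v+\Sigma_{12}({\bf k},i\omega_n)\ge v .
\label{M}
\end{equation}
The effective hybridization is never smaller than the bare one. Where the self energy is smooth at low frequency, $\Omega\simeq\omega_n/Z$ and the usual linearized estimate of the gap is $2ZM$. By Eq.~(\ref{M}) this is at least $Z\Delta_0$.

The gap can be bounded with no assumption of smoothness. Let $A_u(\omega)$ be the spectral function of any normalized one-electron state $u$, so that $\int A_u\,d\omega=1$. The state may be a Bloch state of either band, a mixture of the two, or a local orbital. Since $\tau^x$ is Hermitian, Eq.~(\ref{main}) implies $|{\rm Im}\,(u,Gu)|\le1/2v$. That is,
\begin{equation}
\int d\omega\,A_u(\omega)\,\frac{E}{E^2+\omega^2}\le\frac1{2v},
\qquad E=\pi T,\ 3\pi T,\dots
\label{poisson}
\end{equation}
The kernel is continuous and vanishes at infinity. The inequality therefore survives in any limit $L\to\infty$, $D\to\infty$ or $T\to0$, and in the last case it holds for all $E>0$. For $|\omega|\le E$ the kernel is at least $1/2E$, so
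\begin{equation}
\int_{-E}^{E}d\omega\,A_u(\omega)\le\frac Ev .
\label{window}
\end{equation}
In particular, a pole of weight $z$ at $T=0$ must lie at least $zv$ from the Fermi level. The spectrum summed over the two bands is even in $\omega$, since $G_{22}=-G_{11}^\dagger$. The separation $\Delta$ between such a pole and its mirror image thus obeys
\begin{equation}
\Delta\ge z\,\Delta_0 .
\label{gap}
\end{equation}
Any reduction of the quasiparticle gap must be paid for by at least the same fractional loss of coherent weight. No value of $U$, in any dimension, produces a quasiparticle pole at the Fermi level. For the parameters $U=1$ and $v=0.125$, Ref.~\onlinecite{FD} reports a gap halved by correlations. If that is so, at most half the spectral weight can remain in the band edge peak.

The coefficient in Eq.~(\ref{gap}) cannot be improved for the class (\ref{H}) at any $U>0$. Take $U'=0$ and two cells joined by a hopping $t>0$. The lowest energy of band 1 is strictly convex in the electron number. We may therefore include in $h$ a potential and a small Zeeman field such that $H_1$ has exactly two ground states, the spin up bonding electron and the two-electron singlet. Only the spin down bonding orbital connects them, with squared matrix element
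\begin{equation}
z=\tfrac12\bigl[1+4t/\sqrt{U^2+16t^2}\,\bigr]<1 .
\end{equation}
Within the four ground states of $H_1+H_2$, the annihilation operators of this orbital reduce to $\sqrt z\,\tilde c$ and $\sqrt z\,\tilde d$, with canonical $\tilde c$ and $\tilde d$. The hybridization becomes $zv(\tilde c^\dagger\tilde d+\tilde d^\dagger\tilde c)$. The even combination of the two bands then has a pole at $zv+O(v^2)$, with weight $z+O(v)$.

The bound is also nearly attained in the original $D=\infty$ model at weak coupling. Let $E_j=(\epsilon_j^2+v^2)^{1/2}$, and let an overbar denote an average over independent $\epsilon_j$ with density $\rho_0$. At $T=0$ the free local propagators are
\begin{equation}
g_{11}(\tau)=-\tfrac12\,{\rm sgn}\,\tau\;\overline{e^{-E_1|\tau|}},\qquad
g_{12}(\tau)=-\tfrac12\,\overline{(v/E_1)\,e^{-E_1|\tau|}} .
\end{equation}
The second order self energy is $\Sigma_{jk}(\tau)=-U^2g_{jk}(\tau)^2g_{kj}(-\tau)$. Put $S=E_1+E_2+E_3$ and $P=v^3/E_1E_2E_3$. For real $|\omega|<3v$,
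\begin{equation}
\Sigma_{11}=-\frac{U^2}4\,\overline{\Bigl(\frac{\omega}{S^2-\omega^2}\Bigr)},\qquad
\Sigma_{12}=\frac{U^2}4\,\overline{\Bigl(\frac{PS}{S^2-\omega^2}\Bigr)} .
\end{equation}
The first expression is that of Ref.~\onlinecite{Sentef}. The second is omitted there, and it has the sign required by Eq.~(\ref{M}).

At $\epsilon_{\bf k}=0$ the upper band has self energy $\Sigma_+=\Sigma_{11}+\Sigma_{12}$. To order $U^2$, its pole has $\Delta/2=v+\Sigma_+(v)$ and $z=1+\Sigma_+'(v)$, so
\begin{equation}
\frac\Delta2-zv=\frac{U^2}4\,\overline{\Bigl(\frac{2v^3+PS(S^2-3v^2)}{(S^2-v^2)^2}\Bigr)} .
\end{equation}
This is positive. Rescaling $\epsilon_j$ by $v$ and using $\rho_0\le\pi^{-1/2}$ bounds it by $U^2v^2$ times a convergent integral. At this order, then, $\Delta=z\Delta_0$ up to a relative correction $O(U^2v)$. As $v\to0$, the coefficient of $U^2$ in $1-\Delta/\Delta_0$ tends to $\frac14\overline{(|\epsilon_1|+|\epsilon_2|+|\epsilon_3|)^{-2}}$, in agreement with Ref.~\onlinecite{Sentef}. This lies between $1/6$ and $1/2$, whereas Eq.~(\ref{fit}) would give $0.2/v$.

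Equation~(\ref{poisson}) also constrains lifetimes. Suppose that a peak is represented by a Lorentzian of weight $z$, center $\omega_0$ and half width $\Gamma$, on a nonnegative background. Then
\begin{equation}
2zv\,(E+\Gamma)\le(E+\Gamma)^2+\omega_0^2,\qquad E=\pi T,\ 3\pi T,\dots
\end{equation}
If heating fills the gap and leaves a single peak at the Fermi level, its width must satisfy $\Gamma+\pi T\ge2zv$.

We turn to the magnetic response, with all vertex corrections included. Let $S^z_i$ be the total spin of cell $i$. Choose any $\ell$ cells and any signs $\eta_i$, and define the static moment $\mu$ by
\begin{equation}
\mu^2=T\int_0^\beta d\tau\,\langle m(\tau)\,m\rangle,\qquad m=\frac1\ell\sum_i\eta_iS^z_i .
\end{equation}
In the Appendix we deduce from Eq.~(\ref{two}) that
\begin{equation}
\mu^2\le\frac1v\sqrt{\frac T\ell\Bigl(4\Lambda+\frac T\ell\Bigr)},\qquad
\Lambda=\max_\alpha\Bigl(v^2+\sum_{\alpha'}|h_{\alpha\alpha'}|^2\Bigr)^{1/2}+\frac{|U|}2+U' .
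\label{moment}
\end{equation}
For the model of Fu and Doniach $\Lambda=(v^2+\frac12)^{1/2}+|U|/2$, independent of $D$.

For one cell, and $h$ independent of spin, $\mu^2=T\chi_{\rm loc}$. Hence
\begin{equation}
T\chi_{\rm loc}(T)\le\frac{\sqrt{T(4\Lambda+T)}}v\longrightarrow0\qquad(T\to0).
\label{chi}
\end{equation}
The static moment of a cell is entirely temperature induced, however large $U$ may be. At large $U$ the bound falls below the value $1/2$ for two free spins when $T\lesssim v^2/8U$. This has the same scaling as the singlet-triplet splitting $4v^2/U$ of an isolated cell. A phase of independent free moments, such as the Mott solution of DMFT with a diagonal self energy, therefore cannot persist to $T=0$.

For $\ell=L$ and $\eta_i=1$, $m$ is conserved and $\mu^2=\langle m^2\rangle$. Equation~(\ref{moment}) then excludes ferromagnetism at every $U$ and $T$. It does not exclude order in which the two orbitals of a cell carry opposite moments.

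Finally we consider the optical conductivity $\sigma(\omega)$ in the paramagnetic phase at $D=\infty$. Here, and only here among our bounds, we use two standard properties of that limit. The self energy is independent of momentum~\cite{MH}, and the current vertex $\tau^z\partial\epsilon_{\bf k}/\partial k_1$ is not renormalized~\cite{Khurana}. The current correlation function per cell at $\tau=\beta/2$ is then
\begin{equation}
\Pi=\int_0^\infty\frac{d\omega}\pi\,\frac{\omega\,\sigma(\omega)}{\sinh(\beta\omega/2)}
=4t^2\int d\epsilon\,\rho_0(\epsilon)\,{\rm Tr}\bigl[\tau^zG(\epsilon,\beta/2)\bigr]^2 ,
\end{equation}
with the trace over bands. Since $\int_0^\infty d\omega\,\omega/\sinh(\beta\omega/2)=\pi^2T^2$, the quantity $\bar\sigma=\Pi/\pi T^2$ is a normalized average of $\sigma(\omega)$ over frequencies of order $T$~\cite{Trivedi}.

We apply $\cosh(x/2)\ge1+x^2/\pi^2$ to the spectral representation $-G(\beta/2)=\int d\omega\,A(\omega)/2\cosh(\beta\omega/2)$. With Eq.~(\ref{M}) evaluated at $\omega_n=\pi T$, this gives
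\begin{equation}
0\le-G(\epsilon,\beta/2)\le\frac{\pi T}2\,\frac{\Omega}{\Omega^2+M^2+\xi^2} .
\end{equation}
Here $\Omega$, $M$ and $\xi-\epsilon$ do not depend on $\epsilon$. We bound $\rho_0$ by $\pi^{-1/2}$, integrate over $\xi$, and maximize over $\Omega$ using $M\ge v$. The result is
\begin{equation}
\bar\sigma\le\frac{2\pi t^2}{\sqrt\pi}\,\frac{\pi\,\Omega^2}{2(\Omega^2+M^2)^{3/2}}
\le\frac{\pi^{3/2}}{6\sqrt3}\,\frac1{Dv} .
\label{cond}
\end{equation}
In a clean metal $\bar\sigma$ grows as $1/T$ on cooling. Here it stays below a value set by the hybridization, at every $U$ and $T$.

\section{Discussion}

Equation~(\ref{main}) separates the two ways in which correlations might narrow a hybridization gap. They might weaken the hybridization, or they might remove weight from the quasiparticles. In this model the first never occurs. The renormalized coupling introduced by Fu and Doniach to describe their gap should therefore be read as a loss of weight. The relation found by Sentef {\it et al.}\ with a diagonal self energy is the limiting case of an inequality which holds in every dimension.

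The proof used only the form of Eq.~(\ref{RP}). So Eq.~(\ref{main}) also holds with frustrated hopping, with open boundaries, and with disorder or interactions of any range that are mirrored between the bands. It permits an antiferromagnetic interband exchange as well, since ${\bf S}^c_i\cdot{\bf S}^d_i=-{\bf S}^c_i\cdot\theta{\bf S}^c_i$. The inequality involves only Matsubara frequencies, so Monte Carlo data and diagrammatic approximations can be tested against it without analytic continuation.

Several questions remain open. We have not proved a hard gap at intermediate $U$, since Eq.~(\ref{window}) allows an incoherent continuum at the Fermi level. Where Grover's theorem applies, it gives that stronger conclusion. We have bounded the local susceptibility, but have not obtained a bound on the uniform one that is independent of system size. The constants in Eq.~(\ref{chi}) are also too crude for a fit to experiment.

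Real FeSi has inequivalent bands and a ferromagnetic Hund's coupling, both of which lie outside Eq.~(\ref{RP}). This suggests an experimental test. Photoemission gives access to the position and weight of the band edge peak, and band theory provides an estimate of $\Delta_0$. A clear violation of $\Delta\ge z\Delta_0$ would show that no choice of $U$, $U'$ or dispersion in the symmetric two band model can describe the material.

\appendix*
\section{Static moment}

We derive Eq.~(\ref{moment}) by separating the two operators in the spin density by a short time. Let $\psi_\nu$ run over the $4\ell$ operators $c_\alpha,d_\alpha$ of the chosen cells, with weights $w_\nu=\pm\eta_i/2$ for spin up and down. Then
\begin{equation}
\sum_\nu w_\nu=0,\qquad\sum_\nu|w_\nu|=2\ell,\qquad\sum_\nu w_\nu^2=\ell .
\end{equation}
Extending the correlation function antiperiodically in each time, define
\begin{equation}
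K(s,s')=\sum_{\nu\nu'}w_\nu w_{\nu'}\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,
\langle\TT\,\psi^\dagger_\nu(\tau+s)\psi_\nu(\tau)\,\psi^\dagger_{\nu'}(\tau'+s')\psi_{\nu'}(\tau')\rangle .
\end{equation}
There are three contributions to the change of $K$ with $s$.

First, away from coincident times, differentiation replaces $\psi^\dagger_\nu$ by $[H,\psi^\dagger_\nu]$. The quadratic terms of $H$ contribute a linear combination of creation operators, whose norm is the Euclidean norm of its coefficients. The interactions contribute operators of norm at most $|U|/2$ and $U'$. So $\|[H,\psi^\dagger_\nu]\|\le\Lambda$, and by H\"older's inequality this part of $|\partial_sK|$ is at most $4\beta^2\ell^2\Lambda$.

Second, the integrand jumps when $\tau+s$ passes $\tau$ modulo $\beta$. The jump is a two-point function of $\psi_{\nu'}$ which does not depend on $\nu$. It cancels because $\sum_\nu w_\nu=0$.

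Third, the integrand jumps when $\tau+s$ passes $\tau'$ modulo $\beta$. This requires $\nu=\nu'$, and the jump has modulus at most one. After integration it contributes at most $\beta\sum_\nu w_\nu^2=\beta\ell$ to $|\partial_sK|$.

The same estimates hold for $s'$. Thus $K$ is continuous, $K(0,0)=\beta^2\ell^2\mu^2$, and
\begin{equation}
|K(s,s')-K(0,0)|\le\beta^2\ell^2\,(4\Lambda+T/\ell)\,(|s|+|s'|).
\end{equation}

Now average $s$ and $s'$ uniformly over $[-\delta,\delta]$. The mean of $|s|+|s'|$ is $\delta$. The mean of $K$ is $\langle\TT Q^2\rangle$, where $Q$ is given by Eq.~(\ref{Q}) with $\lambda_n=\sin(\omega_n\delta)/\omega_n\delta$ and $\sum_\alpha w_\alpha^2=\ell/2$. The $\lambda_n$ are the Fourier coefficients of an antiperiodically repeated box of unit area. That function is bounded by $1/2\delta$, and its modulus integrates to at most one over $[0,\beta]$. Parseval's identity therefore gives $\sum_n\lambda_n^2\le\beta/2\delta$. By Eq.~(\ref{two}),
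\begin{equation}
\mu^2\le\frac{T}{4\ell v^2\delta}+\Bigl(4\Lambda+\frac T\ell\Bigr)\delta
\end{equation}
for every $\delta>0$. Minimizing over $\delta$ gives Eq.~(\ref{moment}).

\end{document}
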